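# The weak Dirac theorem by one cut and a count of pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Payne and Wood proved that every set of $n$ non-collinear points in the real plane has a point on at least $n/37$ of the lines that the set determines. We give a one-page proof, with the better bound $(n+4)/7$. It uses only the intermediate value theorem, double counting, and $(a-b)^2\ge 0$. The same argument gives Payne and Wood's incidence bound and their version of Beck's theorem, both with better constants. It also applies to pseudolines, where it improves the known bound $n/845$ to $(n+4)/7$.

## 1. Introduction

Let $P$ be a set of $n$ points in $\mathbb R^2$. A line is *determined* by $P$ if it contains at least two points of $P$. The *degree* $\deg p$ of a point $p\in P$ is the number of determined lines through $p$.

### Previous results

Dirac [6] conjectured that every non-collinear set has a point of degree at least about $n/2$. Erdős [8] asked for degree at least $cn$, for some constant $c>0$. Beck [3] and Szemerédi and Trotter [19] proved this "weak Dirac conjecture" with very small constants. The following proofs reach $c\ge 1/37$.

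| Source | Bound | Main ingredients |
|---|---|---|
| Payne–Wood [17] | $n/37$ | Crossing lemma with refined constants, Szemerédi–Trotter theorem, Hirzebruch's inequality, numerical optimisation |
| Pham–Phi [18] | $n/26+2$ | A refinement of the same method |
| Han [10] | $\lceil n/3\rceil+1$ | A consequence of Langer's orbifold Miyaoka–Yau inequality [12] |
| de Borbon–Panov [4], Kroeker–Lund [11] | $n/3+1$ | Radial isotropic position and a second-moment estimate |

The last of these is the simplest complete proof I know of. It lifts the points to vectors in dimension three and finds a linear map after which the normalised vectors are nearly isotropic. It then compares an eigenvalue estimate on each line with a global one and passes to a limit. Most of the work lies in finding the linear map. Its existence is a form of Barthe's theorem [2], proved separately in [11, Appendix A].

Lewko [13] has also recently given a new proof of the Szemerédi–Trotter theorem, by polynomial interpolation and a Bézout-type estimate. This gives another route to a linear degree bound.

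### What is new

We give a proof of the following theorem that needs no incidence theorem, algebraic geometry, normalisation theorem or eigenvalues.

**Theorem 1.** *Every set of $n$ non-collinear points in $\mathbb R^2$ contains a point of degree at least $(n+4)/7$.*

This implies the main theorem of Payne and Wood [17, Theorem 3] for every $n$. The idea is to discard about half of the points and keep three equal groups that no line meets all of. Such groups come from a single cut, and counting pairs then forces a point of large degree. The whole proof is in Section 2.

Sections 3 and 4 are applications and are not needed for Theorem 1. Section 3 strengthens the other two results announced in [17]. Section 4 proves Theorem 1 for pseudolines, where the best previous bound I know of is Dumitrescu's $n/845$ for large $n$ [7].

For straight lines, the contribution is the simplicity of the proof. We do not reach the record $n/3+1$, which also holds over $\mathbb C$.

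### Origin of the ideas

Lemma 2 is an explicit planar statement in the spirit of the same-type lemma of Bárány and Valtr [1]. Its proof uses the classical ham-sandwich cut of two separated sets (see Megiddo [15]), found by the standard median argument (see [16]).

Lemma 3 is a discrete form of the second-moment estimate in [4] and [11, Lemma 2.2]. It is what that estimate says when each of the three groups is assigned one vector of an orthonormal basis.

The new step is to combine the two, so that passing to a subset replaces the passage to isotropic position. Both lemmas are proved in full below.

## 2. The proof

Call three disjoint sets $A,B,C$, each of $m$ points, an *$m$-triad* if no line meets all three.

**Lemma 2 (the cut).** *Let $m\ge1$ be an integer. If $P$ has at most $\ell$ points on any line and $|P|\ge 6m+\ell-3$, then $P$ contains an $m$-triad.*

*Proof.* Choose coordinates in which the points of $P$ have distinct $x$-coordinates. Let $X$ be the $2m-1$ leftmost points, $Z$ the $2m-1$ rightmost points, and $Y$ the rest. Then $|Y|\ge 2m-1+\ell$. Translate so that $x<0$ on $X$ and $x>0$ on $Z$.

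Let $f(t)$ and $g(t)$ be the medians of the values $y-tx$ over the points $(x,y)$ of $X$ and of $Z$, respectively. Both functions are continuous, and $f(t)-g(t)\to\pm\infty$ as $t\to\pm\infty$. So $f(t)=g(t)=s$ for some $t$ and $s$. Let $h$ be the line $y=tx+s$. Each closed side of $h$ contains at least $m$ points of $X$ and at least $m$ points of $Z$.

At least $2m-1$ points of $Y$ are off $h$, so some $m$ of them lie strictly on one side. Call this set $B$. Let $H$ be the opposite closed half-plane, and choose $m$-point sets $A\subseteq X\cap H$ and $C\subseteq Z\cap H$.

```
        X      |      Y      |      Z
               |   B  B  B   |
   ------------+-------------+------------  h
     A  A  A   |             |   C  C  C
```

Suppose that $p\in A$, $q\in B$ and $r\in C$ are collinear. By the order of their $x$-coordinates, $q$ lies on the segment $pr$. This segment lies in $H$ and $q$ does not, a contradiction. ∎

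**Lemma 3 (the count).** *If $A,B,C\subseteq P$ form an $m$-triad, then the degrees of their $3m$ points have sum $S\ge 3m(m+1)$.*

*Proof.* For a line $L$ determined by $P$, let $a,b,c$ be the numbers of points of $A,B,C$ on $L$. One of these numbers is zero, so

$$a^2+b^2+c^2\ \ge\ 2(ab+bc+ca). \tag{1}$$

Indeed, if $c=0$, say, then (1) reads $(a-b)^2\ge0$.

Two distinct points of $P$ lie on exactly one determined line. Hence

$$\sum_L ab=m^2,\qquad \sum_L a(a-1)=m(m-1),$$

and likewise for the other letters. Also $\sum_L(a+b+c)=S$. Summing (1) over $L$ therefore gives

$$3m(m-1)+S\ \ge\ 6m^2,$$

which is the claim. ∎

**Proof of Theorem 1.** Let $d$ be the maximum degree. Every line $L$ contains at most $d$ points of $P$, because a point of $P$ off $L$ is joined to the points of $P\cap L$ by distinct lines.

Suppose that $n\ge 7d-3$. Lemma 2 with $m=\ell=d$ gives a $d$-triad. By Lemma 3, its points have average degree at least $d+1$, which is impossible. Hence $n\le 7d-4$. ∎

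## 3. Incidences and Beck's theorem

Let $I=\sum_{p\in P}\deg p$ be the number of incidences between $P$ and its determined lines, and let $N$ be the number of those lines. Payne and Wood proved two further bounds:

- $I\ge n^2/37$ if at most $n/37$ points are collinear [17, Theorem 4];
- $N\ge n(n-\ell)/98$ if at most $\ell$ points are collinear [17, Theorem 10].

Both follow from Lemmas 2 and 3, with better constants. Langer's inequality gives still stronger estimates; see de Zeeuw [5].

**Theorem 4.** *Let $P$ be a set of $n\ge2$ points in $\mathbb R^2$, and let $\ell$ be the largest number of collinear points in $P$. Then*

$$I\ge\frac{(n-\ell)^2}{12}\qquad\text{and}\qquad N\ge\frac{n(n-\ell)}{60}.$$

*In particular, if $\ell\le n/37$, then $I\ge \frac{108}{1369}n^2>\frac{n^2}{13}$.*

*Proof.* Put $r=n-\ell$. We first show that

$$I\ge r^2/12\qquad\text{and}\qquad N\ge r^2/48. \tag{2}$$

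Both inequalities are trivial if $r\le2$. Otherwise let $m=\lfloor (r+3)/6\rfloor\ge1$, so that $6m-3\le r\le 6m+2$. By Lemma 2, $P$ contains an $m$-triad. Let $Q$ be its set of $3m$ points, and let $k_1,\dots,k_M$ be the numbers of points of $Q$ on the lines determined by $Q$. Lemma 3, applied with $Q$ in place of $P$, gives

$$I\ \ge\ S:=\sum_i k_i\ \ge\ 3m(m+1)\ \ge\ \frac{(6m+2)^2}{12}\ \ge\ \frac{r^2}{12}.$$

Counting ordered pairs in $Q$ gives $\sum_i k_i^2=S+3m(3m-1)\le 4S$. By the Cauchy–Schwarz inequality, $S^2\le M\cdot 4S$. Thus $N\ge M\ge S/4\ge r^2/48$, which proves (2).

If $\ell\le n/5$, then $r\ge4n/5$, and (2) gives $N\ge nr/60$.

If $\ell>n/5$, put $u=\min(\ell,r)$, so that $u\ge r/4$. Take a line containing $\ell$ points of $P$, and choose $u$ points of $P$ off it. Each chosen point is joined to the $\ell$ collinear points by a family of $\ell$ distinct lines. Any two of these families share at most one line. Therefore

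$$N\ \ge\ u\ell-\binom u2\ \ge\ \frac{u\ell}{2}\ \ge\ \frac{nr}{40}\ \ge\ \frac{nr}{60}.\qquad∎$$

## 4. Pseudolines

An *arrangement of $n$ pseudolines* consists of the graphs of $n$ continuous functions $\mathbb R\to\mathbb R$, any two of which meet exactly once and cross there. It is *nontrivial* if no point lies on all of the pseudolines.

Goodman and Pollack [9] conjectured, in the equivalent language of allowable sequences, that some pseudoline of a nontrivial arrangement contains at least $cn$ crossing points. Dumitrescu [7] proved this with $c=1/845$ for large $n$. Examples of Lund, Purdy and Smith [14] show that $c$ cannot exceed $4/9$.

**Theorem 5.** *In every nontrivial arrangement of $n$ pseudolines, some pseudoline contains at least $(n+4)/7$ crossing points.*

*Proof.* Let $d$ be the largest number of crossing points on a pseudoline. Any point $v$ lies on at most $d$ pseudolines, since a pseudoline avoiding $v$ meets those through $v$ in distinct points. Suppose that $n\ge7d-3$.

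Number the functions $f_1,\dots,f_n$ from top to bottom at the far left. Then for $i<j$ we have $f_i>f_j$ to the left of their crossing, and $f_i<f_j$ to its right. Let $X$ be the first $2d-1$ indices, $Z$ the last $2d-1$ indices, and $Y$ the rest. Then $|Y|\ge 3d-1$.

The pointwise median of the functions indexed by $X$ is above that of the functions indexed by $Z$ at the far left, and below it at the far right. So the two medians take a common value $s$ at some $t$.

At most $d$ pseudolines pass through $(t,s)$. Hence there is a $d$-element set $B\subseteq Y$ whose values $f_j(t)$ are all greater than $s$ or all less than $s$.

In the first case, choose $d$-element sets $A\subseteq X$ and $C\subseteq Z$ whose values at $t$ are at most $s$. For $i\in A$, $j\in B$ and $k\in C$ we have $i<j<k$, $f_i(t)<f_j(t)$ and $f_j(t)>f_k(t)$. So $f_j$ meets $f_i$ strictly to the left of $t$, and meets $f_k$ strictly to the right of $t$. In the second case, choose $A$ and $C$ with values at least $s$; the same conclusion holds with left and right exchanged. In either case, no point lies on pseudolines from all three of $A,B,C$.

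For a crossing point, let $a,b,c$ count the pseudolines from $A,B,C$ through it. One of these numbers is zero, so (1) holds. Every two pseudolines share exactly one crossing point. Summing (1) over the crossing points, exactly as in Lemma 3, gives $\sum(a+b+c)\ge3d(d+1)$. So one of the $3d$ chosen pseudolines contains at least $d+1$ crossing points, a contradiction. Hence $n\le7d-4$. ∎
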